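# Deterministic Incremental ε-Subgradient Algorithms with Logarithmic Memory for Bilevel Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a sum of $m$ Lipschitz convex functions over the minimizers of another such sum, by deterministic methods that access one term at a time and store few vectors. We prove that $O(\log m)$ vectors suffice to reach accuracy $\epsilon$ at both levels with $\tilde O(\epsilon^{-2}+m\epsilon^{-1})$ approximate subgradients of individual terms. Up to logarithms, no deterministic method does better, whatever its memory. For $\epsilon\le 1/m$ this matches, again up to logarithms, the complexity of the stochastic subgradient method.

The method keeps no information attached to individual terms. It is the classical incremental iteration, run in an order taken from a finite field and with nested under-relaxations. We also give a bound for every smaller amount of memory. In particular, the change of order alone makes the classical iteration faster by a factor of order $\sqrt m$ at high accuracy.

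## 1 Introduction

This paper is about the bilevel problem

$$
\min\ f_1(x)\quad\text{s.t.}\quad x\in\operatorname*{argmin}_{y\in X_0}f_0(y),\qquad f_j=\sum_{i=1}^m f_j^i, \tag{1}
$$

where $m\ge2$ and each $f_j^i:\mathbb R^n\to\mathbb R$ is convex and Lipschitz with constant $C_j/m$. A secondary objective that is not a sum is covered by taking $f_1^i=f_1/m$. The set $X_0$ is closed, convex and contained in the ball of radius $R$ about a known $x_0\in X_0$. If we only know that some solution lies in that ball, we intersect $X_0$ with it.

Let $f_0^*$ and $f_1^*$ be the optimal values of the two levels, and $X_2$ the solution set of (1). We look for $x\in X_0$ with

$$
f_0(x)-f_0^*\le\epsilon_0\quad\text{and}\quad f_1(x)-f_1^*\le\epsilon_1. \tag{2}
$$

The second requirement is one-sided, as is customary; see [19] for the obstruction to a two-sided one. The difficulty of (2) is measured by

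$$
\rho:=\max\{C_0R/\epsilon_0,\ C_1R/\epsilon_1\},
$$

which we assume to be at least $1$. Cost is counted in *calls*, each of which returns a subgradient of one term.

Cabot [3] and Solodov [16] treat (1) by applying a one-level method to $f_0+\eta_kf_1$ with $\eta_k\to0$. Helou and Simões [5] extended this principle to $\epsilon$-subgradient methods, including the incremental subgradient method, and proved convergence to $X_2$ without rates. In their tomographic experiments, the incremental algorithm became faster as the number of terms grew, and sequential processing never outperformed a shuffled order.

The underlying estimate explains neither observation. One pass with stepsize $\lambda$, from $x$ to $x^+$, satisfies [11, Lemma 2.1]

$$
\|x^+-y\|^2\le\|x-y\|^2-2\lambda\bigl(f_0(x)-f_0(y)\bigr)+\lambda^2C_0^2 .
$$

This is the inequality of a single full subgradient step, for every $m$ and every order.

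Later work supplied rates but kept the factor $m$. Amini and Yousefian [1] bound the primary error of an incremental method when $f_1$ is strongly convex. Kaushik, Samadi and Yousefian [7] control both levels in $O(\epsilon^{-4})$ passes, in a variational inequality setting. The bisection method of Zhang, Chen, Xu and Zhang [19] reaches (2) with $\tilde O(\rho^2)$ full subgradients, that is, with $\tilde O(m\rho^2)$ calls.

The same factor appears with one level, where the classical deterministic bound is $O(m\rho^2)$ [11]. Independent sampling needs $O(\rho^2)$ calls, for a guarantee in expectation. For random reshuffling, Koren, Livni, Mansour and Sherman [8] and Liu and Zhou [9] prove bounds with leading term $\sqrt m\,\rho^2$. Woodworth and Srebro [18] show that deterministic methods need $\Omega(m\rho)$ calls, and attain this bound using exact proximal maps.

Memory is the other scarce resource. In [5] each vector is an image with four million pixels. A table with one vector per term, as in aggregated gradient methods [2], gives up much of the appeal of incremental methods. We therefore ask whether a deterministic method that stores only a few vectors can be as fast as independent sampling.

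### 1.1 Contributions and Outline of the Paper

Up to logarithms it can, in the whole range $\rho\ge m$ left open by the lower bound of [18]. For one level, Theorem 1 gives the middle rows of the following table, in which absolute constants are omitted.

| Extra vectors | Calls |
|---|---|
| $0$, arbitrary order [11] | $m\rho^2$ |
| $0$, explicit order | $\sqrt m\,\rho^2+m^{5/4}\rho$ |
| $s$ | $L^2\rho^2+Lm\rho$, with $L=(s+1)m^{1/(2s+4)}$ |
| $\log_2 m$ | $\rho^2\log^2m+m\rho\log m$ |
| $O(\log\log(4\rho))$, if $m\ge(45\rho)^2$ | $m\rho$ |
| deterministic lower bound, any memory [12, 18] | $\rho^2+m\rho$ |

Theorem 2 solves the bilevel problem with $O(\log m)$ vectors and

$$
O\Bigl(\rho^2\log^2m+m\rho\log m\,\sqrt{\log 2\rho}\Bigr)
$$

calls. Both theorems hold on every run and tolerate adversarial $\epsilon$-subgradients.

Several ingredients have a history. Moving back towards the starting point of a group of steps is Krasnosel'skii–Mann relaxation, known in machine learning as Lookahead [20]; a nested form appears in [14]. Our dyadic decomposition is that of the Rademacher–Menshov theorem [15], and multiplication in a finite field is a standard source of pairwise independence [4]. The benefit of a good order has long been known in tomography [6] and has been proved for smooth terms [10]. Our bilevel control is related to Polyak's switching rule [13]. The new point is that relaxation and pairwise balance together can replace independent sampling.

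Sections 2.1–2.4 construct the incremental operator, Section 2.5 applies it to (1), and Section 2.6 discusses optimality.

## 2 Theoretical Analysis

### 2.1 Order and Memory Considerations

Until Section 2.5 we work with a single sum $f=\sum_{i=1}^mf^i$ of convex $(C/m)$-Lipschitz terms, and $X_0$ may be any nonempty closed convex set. Terms with unequal constants $c_i$, where $\sum_i c_i=C$, can be split into $\lceil mc_i/C\rceil$ equal parts. This at most doubles $m$ and $C$.

A call at $(i,x)$ returns an arbitrary element of $\partial_{\delta/m}f^i(x)$, where $\delta\ge0$ is the *tolerance* and

$$
\partial_\epsilon h(x):=\{g:\ h(y)\ge h(x)+\langle g,y-x\rangle-\epsilon\ \text{ for all }y\}.
$$

Answers may depend on the entire history. Taking $y=x+tg$ with $t\to\infty$ shows that their norm is at most $C/m$.

Suppose that step $t$ calls term $i_t$ at the point $z_t$, and let $\bar z$ be the mean of these points. The usual distance estimate bounds $\sum_tf^{i_t}(z_t)$. To pass from this sum to $f(\bar z)$ we must control

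$$
\sum_t\langle u_{i_t},z_t-\bar z\rangle,\qquad u_i\in\partial f^i(\bar z).
$$

This correlation splits over dyadic blocks of steps. Each contribution is the inner product of the sum of the centered $u_i$ over a block with the displacement during the preceding block. Both factors can be proportional to the length of the block. A good order reduces the first to the square root of the length, on average and for all choices of the $u_i$. Under-relaxation adds the squared displacement to the distance estimate with a negative sign, which pays for the second.

### 2.2 Formal Algorithm Description

We seek an operator that maps a stepsize $\lambda>0$ and a point $x\in X_0$ to a pair $(\bar z,x^+)\in X_0\times X_0$ and has the following property, modeled on Property 1 of [5], with $\sigma$ as small as possible.

**Property 1.** For all $y\in X_0$,

$$
\|x^+-y\|^2\le\|x-y\|^2-2\lambda\bigl(f(\bar z)-f(y)-\delta\bigr)+\lambda^2C^2\sigma^2 .
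$$

Let $q=2^d$ with $2\le q\le m$. Divide the terms into $q$ subsets of at most $\lceil m/q\rceil$ elements, and let $h_1,\dots,h_q$ be the sums over the subsets. Each $h_i$ is Lipschitz with constant $c:=\lceil m/q\rceil C/m$. We have $qc\le2C$, and $qc=C$ if $q$ divides $m$. Adding the answers for one subset at one point gives an element of $\partial_{\delta_i}h_i$ of norm at most $c$, where $\sum_i\delta_i=\delta$.

An *order* is a list containing each of the $q$ indices once. Repeated halving divides it into *blocks*, and a block of *level* $l$ has $2^l$ entries. We write $B'$ and $B''$ for the first and second halves of a block $B$.

**Algorithm 1** (Relaxed Incremental Operator).

*Input:* $x\in X_0$, $\lambda>0$, orders $\pi_1,\dots,\pi_K$, and $\theta_1,\dots,\theta_d\in(0,1]$ with $\theta_d=1$.

1. Set $\Theta=\theta_1\cdots\theta_d$ and $\gamma=\lambda/(K\Theta)$.
2. For a block $B=(i)$ of level $0$, define $\mathcal S_B(z)=\mathcal P_{X_0}(z-\gamma g)$, where $g\in\partial_{\delta_i}h_i(z)$ is obtained as above and $\mathcal P_{X_0}$ is the projector.
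3. For a block $B$ of level $l\ge1$, define
$$
\mathcal S_B(z)=(1-\theta_l)z+\theta_l\,\mathcal S_{B''}\bigl(\mathcal S_{B'}(z)\bigr).
$$
4. Return $x^+=\mathcal S_{\pi_K}\circ\dots\circ\mathcal S_{\pi_1}(x)$ and the mean $\bar z$ of the $T:=qK$ points at which step 2 was applied.

All points lie in $X_0$. The algorithm makes $mK$ calls and $O(mK)$ vector operations and projections. When every $\theta_l$ equals $1$, it is the projected incremental subgradient method with averaging. Compared with that method, it stores one *extra vector* for each $l$ with $\theta_l<1$, namely the input of the current block of level $l$.

We use the following notation:

- $i_t$, $z_t$ and $g_t$ are the index, point and subgradient of step $t\in\{1,\dots,T\}$;
- $\mathcal B_l$ is the collection of blocks of level $l$ of all $K$ passes, counted with repetition;
- $x_B$ and $x_B^+$ are the input and output of block $B$;
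- $E_l:=\sum_{B\in\mathcal B_l}\|x_B^+-x_B\|^2$;
- $\xi(B):=\sum_{i\in B}\xi_i$ for vectors $\xi_1,\dots,\xi_q$.

The orders enter the analysis only through positive constants $\kappa_0,\dots,\kappa_{d-1}$ with the next property.

**Property 2.** Whenever $\xi_1+\dots+\xi_q=0$ and $0\le l<d$,

$$
\sum_{B\in\mathcal B_l}\|\xi(B)\|^2\le\kappa_lK\sum_{i=1}^q\|\xi_i\|^2 .
$$

To use $r\ge 0$ extra vectors, choose levels $0=l_0<l_1<\dots<l_r<l_{r+1}=d$ and put

$$
\beta_j:=\sum_{l_j\le l<l_{j+1}}\sqrt{\kappa_l\,2^{\,l-l_j}},\qquad G_j:=\sqrt{1+2\beta_0}+\beta_1+\dots+\beta_j\qquad(0\le j\le r). \tag{3}
$$

We *relax* the levels $l_1,\dots,l_r$ by setting $\theta_{l_j}=G_{j-1}/G_j$, and we set $\theta_l=1$ at the other levels. Then $\Theta=G_0/G_r$.

### 2.3 Convergence Results

The first lemma records what the relaxations gain. Write $\tau:=\gamma G_0=\lambda G_r/K$.

**Lemma 1.** For every $y\in X_0$,

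$$
\sum_{t=1}^T\langle g_t,z_t-y\rangle\le\frac K{2\lambda}\bigl(\|x-y\|^2-\|x^+-y\|^2\bigr)+\frac{\gamma c^2T}2-\frac1{2\tau}\sum_{j=1}^r\beta_jE_{l_j}.
$$

*Proof.* Let $A_l:=\sum_{B\in\mathcal B_l}\bigl(\|x_B-y\|^2-\|x_B^+-y\|^2\bigr)$. Nonexpansiveness of the projector gives

$$
2\gamma\sum_t\langle g_t,z_t-y\rangle\le A_0+\gamma^2c^2T. \tag{4}
$$

Take a block $B$ of level $l\ge1$ and let $w=x_{B''}^+$. Since $x_B^+=(1-\theta_l)x_B+\theta_lw$, expanding the squares yields

$$
\|x_B-y\|^2-\|x_B^+-y\|^2=\theta_l\bigl(\|x_B-y\|^2-\|w-y\|^2\bigr)+\frac{1-\theta_l}{\theta_l}\|x_B^+-x_B\|^2 .
$$

The expression in parentheses is the joint contribution of $B'$ and $B''$ to $A_{l-1}$. Hence

$$
A_l=\theta_lA_{l-1}+\frac{1-\theta_l}{\theta_l}E_l .
$$

At a level that is not relaxed, this says $A_l=A_{l-1}$. At level $l_j$ it gives

$$
G_jA_{l_j}=G_{j-1}A_{l_{j-1}}+\frac{G_j}{G_{j-1}}\beta_jE_{l_j}\ge G_{j-1}A_{l_{j-1}}+\beta_jE_{l_j}.
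$$

Summing over $j$, we get $G_0A_0\le G_rA_d-\sum_{j=1}^r\beta_jE_{l_j}$. The sum defining $A_d$ telescopes to $\|x-y\|^2-\|x^+-y\|^2$. Substitute in (4) and divide by $2\gamma$. ∎

The second lemma bounds the correlation between the indices and the points.

**Lemma 2.** Assume Property 2. If $\sum_i\xi_i=0$ and $\sum_i\|\xi_i\|^2\le qc^2$, then

$$
\Bigl|\sum_{t=1}^T\langle\xi_{i_t},z_t\rangle\Bigr|\le\beta_0\gamma c^2T+c\sqrt T\sum_{j=1}^r\beta_j\sqrt{E_{l_j}} .
$$

*Proof.* Let $F_l:=\sum_{B\in\mathcal B_l}\langle\xi(B),x_B\rangle$. The sum to be bounded is $F_0$. A block of level $d$ contains every index, so $F_d=0$. Since $x_{B'}=x_B$ and $x_{B''}=x_{B'}^+$,

$$
F_l-F_{l+1}=\sum_{B\in\mathcal B_{l+1}}\langle\xi(B''),\,x_{B'}^+-x_{B'}\rangle .
$$

By the Cauchy–Schwarz inequality and Property 2, $|F_l-F_{l+1}|\le c\sqrt{\kappa_lTE_l}$.

The displacement of a block of level $l$ is $\theta_l$ times the sum of the displacements of its halves. Thus $E_l\le2E_{l-1}$, and so $E_l\le2^{l-l_j}E_{l_j}$ for $l\ge l_j$. Summing over $l$ and using (3), we obtain

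$$
|F_0|\le c\sqrt T\sum_{j=0}^r\beta_j\sqrt{E_{l_j}} .
$$

Finally, $z_t\in X_0$ implies that each step of level $0$ has length at most $\gamma c$. Hence $E_0\le\gamma^2c^2T$. ∎

**Proposition 1.** Assume Property 2. Then Algorithm 1, with the relaxations determined by (3), satisfies Property 1 with

$$
\sigma=\frac{qc}{C}\cdot\frac{G_r}{\sqrt{qK}} .
$$

*Proof.* Choose $u_i\in\partial h_i(\bar z)$, let $\bar u$ be their mean, and put $\xi_i=u_i-\bar u$. These vectors satisfy the hypotheses of Lemma 2. They depend on the whole run, which is harmless because Property 2 holds for all vectors with zero sum.

Every index occurs $K$ times, so $\sum_t\xi_{i_t}=0$. Also $\sum_t(z_t-\bar z)=0$. Convexity therefore gives

$$
\sum_th_{i_t}(z_t)\ge Kf(\bar z)+\sum_t\langle\bar u+\xi_{i_t},z_t-\bar z\rangle=Kf(\bar z)+\sum_t\langle\xi_{i_t},z_t\rangle .
$$

On the other hand, $h_{i_t}(z_t)\le h_{i_t}(y)+\delta_{i_t}+\langle g_t,z_t-y\rangle$. Combining these facts with Lemmas 1 and 2,

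$$
\begin{aligned}
K\bigl(f(\bar z)-f(y)-\delta\bigr)\le{}&\frac K{2\lambda}\bigl(\|x-y\|^2-\|x^+-y\|^2\bigr)+\frac{\gamma c^2T}2(1+2\beta_0)\\
&+\sum_{j=1}^r\beta_j\Bigl(c\sqrt{TE_{l_j}}-\frac{E_{l_j}}{2\tau}\Bigr).
\end{aligned}
$$

Here $\gamma(1+2\beta_0)=\tau G_0$, and each expression in parentheses in the last sum is at most $\tau c^2T/2$. The error terms thus add up to at most

$$
\frac{\tau c^2T}{2}\,G_r=\frac{\lambda G_r^2c^2q}{2}.
$$

Multiplication by $2\lambda/K$ finishes the proof. ∎

### 2.4 Explicit Orders and the One-Level Problem

**Lemma 3.** Let $b$ divide $d$. There are $K_0=(q-1)/(2^b-1)$ explicit orders that satisfy Property 2 with $\kappa_l=2^{\,l\bmod b}$. The same constants are valid when this family is repeated any number of times.

*Proof.* Identify the indices with the field $\mathbb F_q$, which contains the subfield $\mathbb F_{2^b}$. Choose a basis $\zeta_0,\dots,\zeta_{d-1}$ over $\mathbb F_2$ such that

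$$
V_l:=\operatorname{span}_{\mathbb F_2}\{\zeta_0,\dots,\zeta_{l-1}\}
$$

is an $\mathbb F_{2^b}$-subspace whenever $b$ divides $l$. Take one multiplier $\alpha$ from each coset of $\mathbb F_{2^b}^*$ in $\mathbb F_q^*$. In the order associated with $\alpha$, the position with binary expansion $\sum_{j<d}p_j2^j$ holds the index

$$
\alpha\sum_{j<d}p_j\zeta_j .
$$

The blocks of level $l$ of this order are the additive cosets of $\alpha V_l$.

Suppose that $b$ divides $l$. Two distinct indices $i,i'$ share a block exactly when $\alpha^{-1}(i-i')\in V_l\setminus\{0\}$. This holds for $2^l-1$ elements $\alpha\in\mathbb F_q^*$, and these form a union of cosets of $\mathbb F_{2^b}^*$. So every pair shares a block in the same number $\mu=(2^l-1)/(2^b-1)$ of orders. If $\sum_i\xi_i=0$, it follows that

$$
\sum_{B\in\mathcal B_l}\|\xi(B)\|^2=K_0\sum_i\|\xi_i\|^2+\mu\sum_{i\ne i'}\langle\xi_i,\xi_{i'}\rangle=(K_0-\mu)\sum_i\|\xi_i\|^2 .
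$$

The other levels follow from $\|\xi(B)\|^2\le2\|\xi(B')\|^2+2\|\xi(B'')\|^2$. Repetition multiplies both sides of Property 2 by the same integer. ∎

**Theorem 1.** Let $m\ge2$ and $K\ge1$. In each case below, Algorithm 1 can be set up so that it makes at most $mK$ calls and satisfies Property 1. The subsets, orders and relaxations depend only on $m$, $K$ and the memory allowed.

**(a)** With at most $\log_2m$ extra vectors and $L=1+\log_2m$, we may take

$$
\sigma=\frac{4L}{\sqrt{K\min\{m,K\}}}. \tag{5}
$$

**(b)** With at most $s\ge0$ extra vectors, (5) holds with $L=4(s+1)m^{1/(2s+4)}$.

**(c)** If $3\le K\le\sqrt m$, then with at most $1+\log_{4/3}\log_2K$ extra vectors we may take $\sigma=44/K$.

If a minimizer of $f$ over $X_0$ lies within distance $R$ of $x$, then $\lambda=R/(C\sigma)$ gives

$$
f(\bar z)-\min_{X_0}f\le\sigma CR+\delta .
$$

*Proof.* The last claim is Property 1 with $y$ equal to the minimizer.

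For (a) and (b), let $q$ be the largest power of two not exceeding $\min\{m,K+1\}$. Let $K'$ be the largest multiple of $q-1$ not exceeding $K$. Then $q\ge\min\{m,K\}/2$ and $K'\ge K/2$. Make $K'$ passes with the orders of Lemma 3 for $b=1$, so that every $\kappa_l$ equals $1$. By Proposition 1, it suffices to show that $G_r\le L$.

In case (a), relax all the levels $1,\dots,d-1$. Every $\beta_j$ equals $1$, and $G_r=\sqrt3+d-1\le L$.

In case (b), let $\nu=\lceil d/(s+2)\rceil$ and relax those of the levels $2\nu,3\nu,\dots$ that are smaller than $d$. There are at most $s$ of them. The first gap $l_1-l_0$ is at most $2\nu$, and the other gaps are at most $\nu$. Summing the geometric series in (3) gives $1+2\beta_0\le6\cdot2^\nu$, and $\beta_j^2\le6\cdot2^\nu$ for $j\ge1$. Therefore

$$
G_r\le(s+1)\sqrt{6\cdot2^\nu}\le(s+1)\sqrt{12}\;q^{1/(2s+4)}\le L .
$$

In case (c), let $2^b$ be the largest power of two not exceeding $K-1$, so that $2^b\ge K/2$. Take $d=2b$ and use the $2^b+1$ orders of Lemma 3. Then $q\le m$ and $T\ge2^{3b}$. Define $n_1=b$ and $n_{j+1}=\lfloor3n_j/4\rfloor$, stopping at $n_{r+1}=0$, and relax the levels $l_j=d-n_j$ for $1\le j\le r$. Their number satisfies $r\le1+\log_{4/3}b$.

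Since $\kappa_l=2^l$ for $l<b$, we have $\beta_0=2^b-1$. Since $\kappa_l=2^{l-b}$ for $b\le l<d$, we have for $j\ge1$

$$
\beta_j=\sum_{l_j\le l<l_{j+1}}2^{\,l-b/2-l_j/2}\le2^{\,b/2+n_j/2-n_{j+1}}\le2^{\,b/2+3/4-n_j/4}.
$$

The numbers $n_1,\dots,n_r$ are distinct positive integers, so

$$
G_r\le2^{b/2}\Bigl(\sqrt2+\frac{2^{3/4}}{2^{1/4}-1}\Bigr)\le11\cdot2^{b/2}.
$$

Proposition 1 now gives Property 1 with a constant at most $22/2^b\le44/K$. ∎

The factor $4$ in (5) comes from rounding. If $m$ is a power of two and $m-1$ divides $K$, the proof of (a) gives, after $N=mK$ calls,

$$
f(\bar z)-\min_{X_0}f\le(1+\log_2m)\,\frac{CR}{\sqrt N}+\delta .
$$

Shuffled orders, as used in [5], also fit this analysis.

**Lemma 4.** With probability at least $1-dq\,e^{-K/q}$, $K$ independent uniformly random orders satisfy Property 2 with every $\kappa_l=3$.

*Proof.* By working coordinatewise, we may assume that the $\xi_i$ are scalars. Fix $l<d$. Let $\Pi_k$ be the orthogonal projector of $\mathbb R^q$ onto the zero-sum vectors that are constant on the blocks of level $l$ of pass $k$. Then

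$$
\sum_{B\in\mathcal B_l}\xi(B)^2=2^l\,\xi^T\Bigl(\sum_k\Pi_k\Bigr)\xi .
$$

By symmetry, $\mathbb E\Pi_k$ is a multiple of the projector onto the zero-sum vectors, and its trace is $q2^{-l}-1$. Hence $\mu:=\|\sum_k\mathbb E\Pi_k\|$ lies in $[K/q,\,K2^{-l}]$.

For independent positive semidefinite $q\times q$ matrices of norm at most $1$, the matrix Chernoff inequality [17, Theorem 1.1] gives

$$
\mathbb P\Bigl(\Bigl\|\sum_k\Pi_k\Bigr\|\ge3\mu\Bigr)\le q\,(e^2/27)^\mu\le q\,e^{-\mu}.
$$

A union bound over $l$ concludes the proof. ∎

The event in Lemma 4 does not involve $f$. Once it occurs, Proposition 1 applies to all objective functions, even those chosen with knowledge of the shuffles.

### 2.5 An Incremental Algorithm for the Bilevel Problem

We return to (1) and suppose that the calls to $f_j$ have tolerance at most $\epsilon_j/4$. For $\eta\in[0,1]$, the sum $f_0/\epsilon_0+\eta f_1/\epsilon_1$ fits Section 2.1 with $C=2\rho/R$ and $\delta=1/2$. Take $L$ from Theorem 1(a) or (b), and set

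$$
J=\lceil\log_22\rho\rceil,\qquad\lambda=\frac{R^2}{2J},\qquad K=\Bigl\lceil\max\Bigl\{\frac{32L^2\rho^2}{mJ},\ L\rho\sqrt{\frac{32}J}\Bigr\}\Bigr\rceil .
$$

Let $\mathcal I(\eta,x)=(\bar z,x^+)$ denote the operator of Theorem 1 for this sum and these parameters. The following algorithm adjusts $\eta$ according to the observed values of $f_0$.

**Algorithm 2** (Relaxed Incremental Bilevel Algorithm).

1. Starting at $x_0$, apply $\mathcal I(0,\cdot)$ a total of $J$ times, each time from the previous $x^+$. Let $\hat x$ be the mean of the $J$ outputs $\bar z$.
2. Set $\eta_0=2^{-J}$ and start again at $x_0$. For $k=0,\dots,2J-1$:
   - compute $(\bar z_k,x_{k+1/2})=\mathcal I(\eta_k,x_k)$;
   - compute $\Delta_k$ within $\epsilon_0$ of $f_0(\bar z_k)-f_0(\hat x)$, and set $v_k=3+\Delta_k/\epsilon_0$;
   - if $v_k\le12$, set $w_k=1$ and $\eta_{k+1}=\min\{1,2\eta_k\}$;
   - otherwise, set $w_k=12/v_k$ and $\eta_{k+1}=\eta_k/2$;
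   - set $x_{k+1}=(1-w_k)x_k+w_kx_{k+1/2}$.
3. With $W=\eta_0+\sum_kw_k\eta_k$, return
$$
\bar x=\frac1W\Bigl(\eta_0\hat x+\sum_kw_k\eta_k\bar z_k\Bigr).
$$

**Theorem 2.** Algorithm 2 returns $\bar x\in X_0$ with

$$
f_0(\bar x)-f_0^*\le36\,\epsilon_0\quad\text{and}\quad f_1(\bar x)-f_1^*\le4\,\epsilon_1 .
$$

It makes at most

$$
96L^2\rho^2+20Lm\rho\sqrt J
$$

calls to each level. It also uses $2J+1$ approximate values of $f_0$ and no values of $f_1$. It stores $O(1)$ vectors besides the extra vectors of Theorem 1.

*Proof.* Fix $x^*\in X_2$ and let $\varphi_j=(f_j-f_j^*)/\epsilon_j$. On $X_0$ we have $\varphi_0\ge0$ and $\varphi_1\le2\rho$. The choice of $K$ ensures $\lambda C^2\sigma^2\le1$. Property 1 with $y=x^*$ therefore gives, for $(\bar z,x^+)=\mathcal I(\eta,x)$,

$$
\varphi_0(\bar z)+\eta\varphi_1(\bar z)-1\le\frac J{R^2}\bigl(\|x-x^*\|^2-\|x^+-x^*\|^2\bigr). \tag{6}
$$

Summing (6) over step 1 and using convexity yields $\varphi_0(\hat x)\le2$. Consequently

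$$
\varphi_0(\bar z_k)\le v_k\le\varphi_0(\bar z_k)+4. \tag{7}
$$

In step 2, multiply (6) by $w_k$. By convexity of the squared norm, the resulting right-hand side is at most $JR^{-2}(\|x_k-x^*\|^2-\|x_{k+1}-x^*\|^2)$. Hence

$$
\sum_kw_k\eta_k\varphi_1(\bar z_k)\le J+\sum_kw_k\bigl(1-\varphi_0(\bar z_k)\bigr). \tag{8}
$$

Every $\eta_k$ is a power of two. Let $U$, $D$ and $Z$ be the sets of iterations in which $\eta_k$ is doubled, is halved, and stays equal to $1$, respectively. These sets partition the $2J$ iterations.

We first bound the secondary objective. From $\eta_{2J}\le1$ we get $|U|\le J+|D|$, and therefore

$$
J\le2|D|+|Z|.
$$

For $k\in D$, inequality (7) gives $w_k(1-\varphi_0(\bar z_k))\le5w_k-12\le-7$. For the other iterations the same quantity is at most $1$. The right-hand side of (8) is thus at most $3J-8|D|$. Moreover, $\eta_0\varphi_1(\hat x)\le1\le J$. By convexity,

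$$
W\varphi_1(\bar x)\le4J-8|D|\le4|Z|\le4W,
$$

where the last inequality holds because $w_k\eta_k=1$ for $k\in Z$.

We turn to the primary objective. The update of $\eta_k$ gives

$$
0<\eta_{2J}=\eta_0+\sum_{k\in U}\eta_k-\frac12\sum_{k\in D}\eta_k,
$$

so $\sum_{k\in D}\eta_k\le2W$. By (7), $w_k\varphi_0(\bar z_k)\le12$ for all $k$. Therefore

$$
W\varphi_0(\bar x)\le2\eta_0+12\sum_{k\in U\cup Z}\eta_k+12\sum_{k\in D}\eta_k\le36W .
$$

Finally, the number of calls to each level is at most

$$
3JmK\le96L^2\rho^2+17Lm\rho\sqrt J+3mJ .
$$

The stated bound follows from $\sqrt J\le2\rho\le L\rho$. ∎

Running the algorithm with $\epsilon_0/36$ and $\epsilon_1/4$ gives (2), with the complexity announced in Section 1.1. We also obtain convergence in the sense of [5], now with a rate at both levels.

**Corollary 1.** With exact subgradients, run Algorithm 2 for $\rho=1,2,4,\dots$, taking $\epsilon_j=C_jR/\rho$. Let $\bar x^N$ be the latest output after $N$ calls. Then $\operatorname{dist}(\bar x^N,X_2)\to0$. For all $N$ beyond a threshold that depends only on $m$ and $L$,

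$$
f_j(\bar x^N)-f_j^*\le O\bigl(LC_jR/\sqrt N\bigr),\qquad j\in\{0,1\},
$$

with an absolute implied constant.

*Proof.* For large $\rho$, the runs up to $\rho$ cost $O(L^2\rho^2)$ calls in total, which gives the rate. Every cluster point $x$ then satisfies $f_0(x)\le f_0^*$ and $f_1(x)\le f_1^*$, so it lies in $X_2$. Compactness of $X_0$ gives the first claim. ∎

The algorithms of [5] use no function values. With exact subgradients, ours can avoid them too. Let $M=\lceil4\rho\rceil$. For $p=0,\dots,M$, let $a_p$ be the inner product of $\bar z_k-\hat x$ with a subgradient of $f_0$ at $\hat x+(p/M)(\bar z_k-\hat x)$. Convexity gives

$$
\frac1M\sum_{p=0}^{M-1}a_p\le f_0(\bar z_k)-f_0(\hat x)\le\frac1M\sum_{p=1}^{M}a_p .
$$

The two bounds differ by at most $4C_0R/M\le\epsilon_0$, so either can serve as $\Delta_k$. This adds at most $10m\rho J$ calls in total.

### 2.6 Lower Bounds

We use two published results. Both concern arbitrary deterministic methods on a ball of radius $R$ in sufficiently high dimension, with no restriction on memory.

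- Minimizing a convex $C$-Lipschitz function to accuracy $\epsilon$ requires $\Omega(C^2R^2/\epsilon^2)$ evaluations of values and subgradients, when $\epsilon/(CR)$ is below an absolute constant [12]. Taking $f^i=f/m$ transfers this bound to calls.
- For $m\ge2$ and $\epsilon<CR/12$, minimizing a sum of $m$ convex $(C/m)$-Lipschitz terms to accuracy $\epsilon$ requires $\Omega(mCR/\epsilon)$ calls, even if a call also returns the value and a proximal point of the term [18, Theorem 1].

Problem (1) contains the one-level problem at either level, since the other objective may be zero. For large $\rho$, reaching (2) therefore requires $\Omega(\rho^2+m\rho)$ calls. It follows that Theorems 1(a) and 2 are optimal up to logarithmic factors, and that Theorem 1(c) is optimal up to a constant.

We close by showing that Algorithm 1 does need to change the order between passes.

**Proposition 2.** Let $q=m\ge4$, $C=R=1$, $X_0=\mathbb R^2$ and $x=0$. Suppose that Algorithm 1 uses the same order in all $K$ passes, with any $\lambda$ and any admissible $\theta_l$. Then there are terms and exact subgradients such that $f$ has a minimizer of norm $1$ and

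$$
f(\bar z)-\min f\ge\frac1{16}\sqrt{\frac\Theta K}.
$$

*Proof.* Write points as $(u,v)$.

Suppose first that $\lambda\le4\sqrt{K\Theta}$. Let $\mu=\sqrt{\Theta/K}/8$ and $f^i=\mu|u-1|/m$. The subgradient steps have total length at most $K\gamma\mu\le1/2$, and relaxations form convex combinations of earlier points. Hence $\|\bar z\|\le1/2$ and $f(\bar z)\ge\mu/2$, while $f(1,0)=0$.

Suppose now that $\lambda>4\sqrt{K\Theta}$. Let $\Delta=\lambda/(8K)$ and $\mu=\sqrt{\Theta/K}/2\le\Delta$. In the four quarters of the order, let $2mf^i$ be respectively

$$
\max\{0,u\},\qquad-u,\qquad\max\{0,\mu-u-\mu v\},\qquad u .
$$

In the first quarter we return the subgradient $0$ at the origin. The first half of the pass then ends at $(\gamma\Theta/8,0)=(\Delta,0)$. There, $0$ is a subgradient of the terms of the third quarter, and we return it. The second half brings the iterate back to the origin, and every pass repeats this pattern. Thus $\bar z$ lies on the line $v=0$, where $f\ge\mu/8$. However, $f(0,1)=0=\min f$. ∎

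For the unrelaxed method, $\Theta=1$. With $K\ge m$, its worst-case error is therefore of order $K^{-1/2}$ under any fixed order, and $O(m^{-1/4}K^{-1/2})$ under the orders of Lemma 3.

## 3 Conclusions

An explicit order and logarithmically many stored vectors give a deterministic incremental method the speed of independent sampling, up to logarithms, at every accuracy where a deterministic method can have it. The same holds at both levels of problem (1). The analysis also gives a worst-case counterpart to two observations in [5]: more subsets help, and so does changing the order.

We have not proved a lower bound on memory. It remains open whether a constant number of vectors can achieve a polylogarithmic overhead, and whether the factor $\log m$ in Theorem 1(a) can be removed without more memory. Because of that factor, the guaranteed gain is substantial only for large $m$. We have made no numerical tests.
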